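\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Exact Langevin theory for Bose-Einstein condensation of photons coupled to a finite dye reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a trapped photon gas that exchanges excitations with a finite number of dye molecules. When the sum of the absorption and emission rates is the same for all cavity modes, we show that the multimode quantum master equation is equivalent, without truncation, to a Langevin field equation. This equation is integrable, and all decay rates of the master equation follow from the polynomial solutions of one ordinary differential equation. For general dye spectra the solution bounds every decay rate from above and below. As an application we prove that the thermalization rate of the solvable model lies between $1/3$ and $2$ times an explicit quantity determined by the equation of state. This holds for any trap, and below, at and above the condensation threshold.
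\end{abstract}
\maketitle

\section{Introduction}
\label{sec:int}
Bose-Einstein condensation of photons was first achieved in a microcavity filled with a dye solution \cite{Klaers}. The photons in this system hardly interact with each other. They reach equilibrium because the dye molecules repeatedly absorb and emit them.

The dye is therefore a reservoir of particles as well as of heat, and its finite size matters. A large condensate depletes the excited molecules, which turns grand-canonical number statistics into canonical statistics \cite{Statistics,Schmitt14}. The time scales of the exchange are also accessible. Thermalization has been followed in real time \cite{Schmitt15}, and critical slowing down was recently measured in a semiconductor photon condensate \cite{Schofield}.

On the theoretical side, de Leeuw, Stoof and Duine derived a Langevin field equation in which the dye enters through one damping parameter $\alpha$ \cite{LSD}. They kept the polarization of the dye fixed, and obtained the relaxation rate $2\alpha(\epsilon-\mu)/\hbar$ for photons with energy $\epsilon$ and chemical potential $\mu$. For the lowest mode this rate vanishes at threshold. The master equation of Kirton and Keeling includes the depletion of the dye \cite{KK}. These authors studied the full equation for one mode, and rate equations for many modes. Later work on the dynamics uses rate equations or closed sets of moment equations \cite{Tutorial,Ozturk,Walker,Janning}, or diffusion approximations for the photon field \cite{Gladilin,Weinberger}. Exact continued fractions are available for few-atom lasers \cite{Hartmann}, and several dissipative spin systems have been mapped to Richardson-Gaudin models \cite{RG}. We know of no exact solution for the dynamics of the multimode photon gas with a finite reservoir.

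In this article we give such a solution. Section \ref{sec:model} introduces the model and shows that its decay rates are controlled by the case in which absorption and emission rates add up to a constant. For that case we obtain an exact Langevin field equation in Sec.~\ref{sec:nonequi}, and the complete decay spectrum in Sec.~\ref{sec:rates}. In Sec.~\ref{sec:equil} we use the solution to bound the thermalization rate from both sides, with constants that do not depend on the trap or on the numbers of modes, photons and molecules. Section \ref{sec:concl} discusses what remains open.

\section{Model}
\label{sec:model}
In this section we specify the photon-dye system. The cavity has $G$ modes, labeled by $i$, with Hamiltonian $H=\sum_i\epsilon_ia_i^\dagger a_i$. The modes form $L$ levels, labeled by $k$, with arbitrary energies $\epsilon_1<\dots<\epsilon_L$ and degeneracies $g_k$. They couple uniformly to $M$ molecules with transition energy $\Delta$. A molecule absorbs from mode $i$ at rate $\Gamma_iq_i$ and emits into it at rate $\Gamma_i\bar q_i$, where $\bar q_i=1-q_i$ and the total rate $\Gamma_i>0$ depends only on the level. The Kennard-Stepanov relation at inverse temperature $\beta$ fixes
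\begin{align}
q_i=\frac{1}{1+e^{-\beta(\epsilon_i-\Delta)}} .
\end{align}

Let $\rho_m$ be the unnormalized density matrix of the photons when $m$ molecules are excited. An observable is a family $O=(O_m)$ with average $\sum_m\mathrm{Tr}[O_m\rho_m]$. Without pump and losses, the master equation of Ref.~\cite{KK} reads in the Heisenberg picture $\partial_tO=(i/\hbar)[H,O]+\sum_i\Gamma_i\cL_iO$, with
\begin{align}\label{eq:master}
(\cL_iO)_m=\bar q_i\,m\Big(a_iO_{m-1}a_i^\dagger-\tfrac12\{a_ia_i^\dagger,O_m\}\Big)
+q_i(M-m)\Big(a_i^\dagger O_{m+1}a_i-\tfrac12\{a_i^\dagger a_i,O_m\}\Big).
\end{align}
As in Ref.~\cite{LSD}, the number $X$ of photons plus excited molecules is conserved, and the pump laser only sets its value. The polarization of the dye, however, is now a fluctuating quantity. The dynamics splits into finite blocks $(X,X')$, in which $O_m$ maps states with $X'-m$ photons to states with $X-m$ photons. We write $\bar X=(X+X')/2$ and assume throughout that
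\begin{align}\label{eq:cond}
X,X'\le M-G .
\end{align}
This says that there are always at least as many ground-state molecules as modes. It is a mild condition for a typical $M\sim10^9$ \cite{KK}.

The Gibbs state at fixed $X$ is the restriction of $\varrho_m=\binom Mm\prod_i(\bar q_i/q_i)^{a_i^\dagger a_i}$. It defines the scalar product $(O,O')=\sum_m\mathrm{Tr}[O_m^\dagger O'_m\varrho_m]$ of quantum detailed balance \cite{Alicki}. The identity
\begin{align}
\bar q_i\,m\,a_i^\dagger\varrho_m=q_i(M-m+1)\varrho_{m-1}a_i^\dagger
\end{align}
shows that the two jump terms in Eq.~\eqref{eq:master} are each other's adjoints. The other terms are real and diagonal in the Fock basis. Hence every $\cL_i$ is self-adjoint, and it is nonpositive because it generates a bounded evolution. It also commutes with the Hamiltonian part, which only supplies oscillation frequencies.

The scalar product does not depend on the $\Gamma_i$. If we order the decay rates $\gamma^{(s)}$ of a block by size, the min-max principle therefore gives
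\begin{align}\label{eq:compare}
\Gamma_{\min}\,\hat\gamma^{(s)}\le\gamma^{(s)}\le\Gamma_{\max}\,\hat\gamma^{(s)} ,
\end{align}
where $\hat\gamma^{(s)}$ are the rates for $\Gamma_i=1$. The same holds within any subspace that is invariant for all choices of the rates, such as the functions of the level occupations.

From now on we thus take
\begin{align}\label{eq:flat}
\Gamma_i=\Gamma .
\end{align}
For a single level this is no restriction. For many levels it can be a good description, because absorption rises with frequency where emission falls. The Gaussian line shapes fitted to Rhodamine 6G in Ref.~\cite{LSD} correspond to $\Gamma_i\propto e^{-0.076x^2}\cosh(x/2)$, with $x=\beta(\epsilon_i-\Delta)$. This function lies between $1$ and $1.2$ for $|x|\le4.5$. If the modes lie in this window, Eq.~\eqref{eq:compare} fixes every decay rate to within $10\%$.

\section{Non-equilibrium physics}
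\label{sec:nonequi}
We now convert Eq.~\eqref{eq:master} into a field equation. We combine a coherent-state representation for the photons with a Poisson representation \cite{Poisson} for the excited molecules, and project on a fixed excitation number as in number-conserving phase-space methods \cite{Trimborn}. With $|\phi)=\exp(\sum_i\phi_ia_i^\dagger)|0\rangle$ we define
\begin{align}
Z(\phi,y)=\sum_m\frac{y^m}{m!}(\phi|O_m|\phi).
\end{align}
Write $\partial_i=\partial/\partial\phi_i$, $D_i=(\phi_i\partial_i+\phi_i^*\partial_i^*)/2$ and $D=\sum_iD_i$. Then Eq.~\eqref{eq:master} acts on $Z$ as
\begin{align}
\cL_i=\bar q_i\,y\big[\partial_i\partial_i^*-(D_i+1)\partial_y\big]
+q_i(M-y\partial_y)\big(|\phi_i|^2\partial_y-D_i\big).
\end{align}
Next we use $s=y+|\phi|^2$ as a variable instead of $y$. This amounts to $\partial_y\to\partial_s$, $D_i\to D_i+|\phi_i|^2\partial_s$ and $\partial_i\partial_i^*\to\partial_i\partial_i^*+(2D_i+1)\partial_s+|\phi_i|^2\partial_s^2$, so that
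\begin{align}
\cL_i=\bar q_i\,y\,\partial_i\partial_i^*+yD_i\partial_s-Mq_iD_i .
\end{align}
In a given block $Z$ is homogeneous, $(s\partial_s+D)Z=\bar XZ$. We can therefore set $s=1$ and represent $O$ by
\begin{align}
f(\phi)=\sqrt{X!X'!}\;Z(\phi,y),\qquad y=1-|\phi|^2 .
\end{align}
The map $O\mapsto f$ is one-to-one. By counting dimensions, its image is spanned by the monomials of degree $X-m$ in $\phi^*$ and $X'-m$ in $\phi$, with $m\ge0$. On these polynomials the dissipative generator is exactly
\begin{align}\label{eq:gen}
\cL=\Gamma\Big\{y\Big[\sum_i\bar q_i\partial_i\partial_i^*+(\bar X-D)D\Big]-M\sum_iq_iD_i\Big\}.
\end{align}

For $X=X'$, the value $f(\phi)$ is the average of $O$ in the normalized state
\begin{align}
\rho_m[\phi]=\binom Xm\frac{y^m}{(X-m)!}\,
\Big(\sum_i\phi_ia_i^\dagger\Big)^{X-m}|0\rangle\langle0|\Big(\sum_i\phi_i^*a_i\Big)^{X-m}.
\end{align}
In particular $\phi=0$ describes an excited dye in an empty cavity. Since $O\mapsto f$ is one-to-one, every state of the block is a linear combination of the $\rho[\phi]$.

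Equation \eqref{eq:gen} has no derivatives beyond the second. Restoring $H$, and noting that $D^2$ contains the first-order term $D/2$, we read off the It\^o equation
\begin{align}\label{eq:langevin}
d\phi_i=\Big\{-\frac{i\epsilon_i}{\hbar}+\frac\Gamma2\Big[\big(X-\tfrac12\big)\big(1-|\phi|^2\big)-Mq_i\Big]\Big\}\phi_i\,dt+d\eta_i ,
\end{align}
with
\begin{align}\label{eq:noise}
d\eta_i\,d\eta_j^*=\Gamma y\big(\bar q_i\delta_{ij}-\tfrac12\phi_i\phi_j^*\big)dt,\qquad
d\eta_i\,d\eta_j=-\tfrac12\Gamma y\,\phi_i\phi_j\,dt .
\end{align}

We still have to show that such a noise exists at all times. To this end we take a point $\zeta$ on the unit sphere of $\mathbb C^{M-X+1}$ and put $\phi_i=\sqrt{\bar q_i}\,\zeta_i$ for $i\le G$, which is possible by Eq.~\eqref{eq:cond}. On functions of $\phi$, the Laplacian and gradient of the sphere satisfy
\begin{align}
\tfrac14\nabla^2=\sum_i\bar q_i\partial_i\partial_i^*-D^2-(M-X)D,\qquad
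\tfrac14\nabla y\cdot\nabla=\sum_i(q_i-y)D_i .
\end{align}
Hence $\cL=(\Gamma/4)\,y^{M+1}\nabla\cdot y^{-M}\nabla$. Because $y\ge q_1>0$, this is a smooth elliptic diffusion on a compact manifold, to which $H$ adds a rotation that preserves $y$. It exists for all times. Its projection solves Eq.~\eqref{eq:langevin} and stays in the ellipsoid $\sum_i|\phi_i|^2/\bar q_i\le1$.

For any initial field in this ellipsoid, It\^o's formula now shows that the noise average of $\rho[\phi(t)]$ solves the master equation. For example, $\langle a_i^\dagger a_j\rangle=X\langle\phi_i^*\phi_j\rangle$. The diffusion on the sphere relaxes to the density $y^{-M-1}$, whose projection is
\begin{align}
P(\phi)\propto\Big(1-\sum_i\frac{|\phi_i|^2}{\bar q_i}\Big)^{M-X-G}\big(1-|\phi|^2\big)^{-M-1}.
\end{align}
The corresponding state is stationary and diagonal in the Fock basis. It is the Gibbs state, since absorption and emission connect all Fock states with the same $X$.

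To compare with Ref.~\cite{LSD}, let $M\to\infty$ in the coefficients of Eq.~\eqref{eq:langevin}, at fixed $p=X/M$ and fixed $\sqrt X\phi$. The field $\sqrt X\phi_i$ then has damping rate $\Gamma M(q_i-p)/2$ and noise strength $\Gamma Mp\bar q_i$. Write $p=1/(1+e^{-\beta(\mu-\Delta)})$ and expand in $\beta(\epsilon_i-\mu)$. The two coefficients become $\alpha(\epsilon_i-\mu)/\hbar$ and $2\alpha/\hbar\beta$, with
\begin{align}\label{eq:alpha}
\alpha=\tfrac12\hbar\beta\,\Gamma Mp(1-p).
\end{align}
To first order in $\alpha$, this is the low-energy equation of Ref.~\cite{LSD} for noninteracting photons. Equations \eqref{eq:langevin} and \eqref{eq:noise} extend it to all orders in the depletion and the fluctuations of the dye.

\section{Relaxation rates}
\label{sec:rates}
In this section we diagonalize Eq.~\eqref{eq:gen} in every block. We use the ellipsoidal coordinates that separate the Gaudin model \cite{Gaudin,SoV} and related quasi-exactly solvable problems \cite{Ushveridze}, and we count solutions as in Klein's oscillation theorem \cite{Ince}. These methods are classical. The new point is that the photon-dye problem is of this type.

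\subsection{Separation of variables}
Let $\xi_k=\sum_{i\in k}|\phi_i|^2/\bar q_k$. Every $f$ is a sum of terms $\Psi(\xi)\prod_kP_k$. Here $P_k$ is a harmonic polynomial of degree $\ell_k$ in the fields of level $k$, homogeneous in $\phi$ and $\phi^*$ separately. With $\ell=\sum_k\ell_k$, the polynomial $\Psi$ has degree at most $K=\bar X-\ell/2$. The sector $\ell=0$ contains the functions of the level occupations, and the operator $a_i^\dagger$ belongs to a sector with $\ell=1$.

For later use we add to $\cL$ a term $hm$ with complex $h$, which acts as $hy(\bar X-D)$. The generator then acts on $\Psi$ as $\Gamma(\cA-\frac M2\sum_k\ell_kq_k)$, where
\begin{align}\label{eq:A}
\cA=y\Big[\sum_k\big(\xi_k\partial_k^2+\theta_k\partial_k\big)+(K-D)(D+\chi)\Big]-M\sum_kq_k\xi_k\partial_k .
\end{align}
Here $\partial_k=\partial/\partial\xi_k$, $D=\sum_k\xi_k\partial_k$, $\theta_k=g_k+\ell_k$ and $\chi=\ell/2+h/\Gamma$. We also define
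\begin{align}\label{eq:eos}
X_0=K-\chi-1,\qquad N_k(p)=\frac{\bar q_kp}{q_k-p},\qquad \cX(p)=Mp+\sum_{k=1}^L\theta_kN_k(p).
\end{align}
For $p<q_1$, $N_k(p)$ is the Bose distribution in equilibrium with a dye whose excited fraction is $p$. For $\ell=0$, $\cX(p)$ is thus the equation of state.

It is convenient to add an index $L+1$, with $q_{L+1}=1$, $\xi_{L+1}=1-\sum_{k\le L}\xi_k$ and $\theta_{L+1}=M-X_0-\sum_{k\le L}\theta_k$. Then $y=\sum_{k\le L+1}q_k\xi_k$. For positive $\xi_k$ the function
\begin{align}\label{eq:coord}
\Lambda(z)=\sum_{k=1}^{L+1}\frac{q_k\xi_k}{q_k-z}=\frac{\prod_{j=1}^L(1-z/p_j)}{\prod_{k=1}^{L+1}(1-z/q_k)}
\end{align}
has one zero $p_j$ in each interval $I_j=(q_j,q_{j+1})$. These zeros are our new coordinates. By Eq.~\eqref{eq:coord}, the elementary symmetric polynomials of $u_j=1/p_j$ are related to $\xi$ by an invertible affine map. The allowed $\Psi$ are therefore the symmetric polynomials of degree at most $K$ in each $u_j$.

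We further introduce
\begin{align}
R(z)=\prod_{j=1}^L\frac{z-q_j}{z-p_j}=1+\sum_j\frac{c_j}{z-p_j},
\end{align}
where $c_j>0$ by interlacing. The limit of $z\Lambda(z)$ at large $z$ gives $y=R(0)$, and then $(1-z)\Lambda(z)R(z)=y$. Let $\Phi$ be a rational function that vanishes at infinity and has at most simple poles at $q_1,\dots,q_L$. The residue theorem gives
\begin{align}\label{eq:res}
\sum_jc_j\Phi(p_j)=\lim_{p\to\infty}p\,\Phi(p)-\sum\mathrm{Res}\,(R\Phi),
\end{align}
where the last sum runs over the remaining poles of $\Phi$. In particular $\sum_jc_j/(p_j-q_k)=1$ and $\sum_jc_j/p_j=1-y$.

We claim that
\begin{align}\label{eq:sep}
\cA=K\chi+\sum_jc_j\cD_j,\qquad
\cD=p(1-p)\partial_p^2+\big[X_0+2(1-p)-\cX(p)\big]\partial_p-\frac{K\chi}{p},
\end{align}
where $\cD_j$ acts on $p_j$. It suffices to compare the action on constants, the second-order parts, and the action on the functions $\Lambda(z)$, which span the affine functions of $\xi$. On the constant $1$ both sides give $K\chi y$.

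The second-order part of $\cA$ is $y\sum_{k,l}(\xi_k\delta_{kl}-\xi_k\xi_l)\partial_k\partial_l$, and
\begin{align}
\sum_{k,l}(\xi_k\delta_{kl}-\xi_k\xi_l)\,\partial_k\Lambda(z)\,\partial_l\Lambda(z')
=\frac{z\Lambda(z)-z'\Lambda(z')}{z-z'}-\Lambda(z)\Lambda(z').
\end{align}
Setting $z=p_i$ and $z'=p_j$, we find that the coefficient of $\partial_{p_i}\partial_{p_j}$ is $\delta_{ij}\,yp_j/\Lambda'(p_j)=\delta_{ij}c_jp_j(1-p_j)$, as required.

Finally, $(\cA-K\chi y)\xi_k=y\theta_k+X_0y\xi_k-Mq_k\xi_k$ for all $k\le L+1$. With $(1-z)q_k/(q_k-z)=1+N_k(z)$ this gives
\begin{align}\label{eq:check}
\frac{(\cA-K\chi y)\Lambda(z)}{\Lambda(z)}=R(z)\big[\cX(z)-X_0\big]+X_0y-Mz .
\end{align}
The derivative terms of Eq.~\eqref{eq:sep} give instead $\sum_jc_j\Phi(p_j)$, with $\Phi(p)=z[X_0-\cX(p)]/[p(p-z)]$. By Eq.~\eqref{eq:res} this equals Eq.~\eqref{eq:check}, which proves the claim.

\subsection{Spectrum}
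The Cauchy matrix $1/(p_j-q_k)$ is invertible, so we can define $L$ operators $Q_k$ by
\begin{align}\label{eq:Q}
\cD_j=-\sum_k\frac{1}{p_j-q_k}\,Q_k .
\end{align}
Then $\cA=K\chi-\sum_kQ_k$. For $i\ne j$, the relation $[\cD_i,\cD_j]=0$ becomes $\sum_{k,l}(p_i-q_k)^{-1}(p_j-q_l)^{-1}[Q_k,Q_l]=0$. For $i=j$ this equation holds by antisymmetry. Hence the $Q_k$ commute.

They also preserve our space of polynomials. Indeed, with $u=1/p$,
\begin{align}\label{eq:mono}
p\,\cD u^r=\Big[r(M+1-r)p+(r-K)(r+\chi)+r\sum_k\theta_kN_k(p)\Big]u^r .
\end{align}
Thus $\mathcal T=\prod_{k\le L}(1-q_ku)\,p\,\cD$ maps polynomials in $u$ of degree at most $K$ to polynomials of degree at most $K+L-1$. Lagrange interpolation of Eq.~\eqref{eq:Q} yields
\begin{align}
-\sum_k\prod_{l\ne k}(1-q_lu)\,Q_k\Psi=\sum_j\prod_{i\ne j}\frac{u-u_i}{u_j-u_i}\,\mathcal T_j\Psi .
\end{align}
The right-hand side is an antisymmetric polynomial in the $u_j$ divided by their Vandermonde determinant, so it is a symmetric polynomial. It grows at most as $u_j^K$. Setting $u=1/q_k$ shows that $Q_k\Psi$ is again an allowed polynomial.

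Every eigenspace of $\cA$ therefore contains a joint eigenfunction of the $Q_k$, with eigenvalues $\lambda_k$. In each variable this function solves
\begin{align}\label{eq:ode}
\big[\cD+F(p)\big]Y(p)=0,\qquad F(p)=\sum_{k=1}^L\frac{\lambda_k}{p-q_k}.
\end{align}
By Eq.~\eqref{eq:mono}, a polynomial solution whose lowest power is $u^r$ must have $r(M+1-r)=0$. Since $K\le M$ we have $r=0$, and the polynomial solution is unique up to a factor. It follows that
\begin{align}\label{eq:Y}
\Psi=\prod_{j=1}^LY(p_j),\qquad Y(p)=\prod_{a=1}^K\Big(1-\frac{w_a}{p}\Big),
\end{align}
where some $w_a$ may vanish. Conversely, every such solution of Eq.~\eqref{eq:ode} gives a joint eigenfunction. The leading order of Eq.~\eqref{eq:ode} at large $p$ is $\sum_k\lambda_k=K\chi+M\sum_aw_a$. The decay rates of the master equation are thus precisely the numbers
\begin{align}\label{eq:rates}
\gamma=\Gamma M\Big(\sum_{a=1}^Kw_a+\frac12\sum_{k=1}^L\ell_kq_k\Big),
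\end{align}
where $Y$ runs over the solutions of Eq.~\eqref{eq:ode} of the form \eqref{eq:Y}. At each zero $w_a$ that is a regular point of Eq.~\eqref{eq:ode} we obtain the Bethe equation
\begin{align}
\cX(w_a)=X_0+2\sum_{b\ne a}\frac{w_b(1-w_a)}{w_a-w_b}.
\end{align}

So far $h$ was arbitrary, which lets us include three further effects. Photon loss at rate $\kappa$ and molecular decay at rate $\Gamma_\downarrow$ only lower $X$ and $X'$. The generator is then block triangular, and its spectrum is that of the diagonal blocks \cite{Torres}. An interaction $U\hat N(\hat N-1)/2$ added to $H$, with $\hat N$ the total photon number, preserves the blocks. Together these effects add to each block the term
\begin{align}
-\kappa\bar X+\frac{iU}{\hbar}(X-X')\big(\bar X-\tfrac12\big)+hm,\qquad
h=\kappa-\Gamma_\downarrow-\frac{iU}{\hbar}(X-X').
\end{align}
Up to the displayed constant, Eq.~\eqref{eq:rates} gives their exact spectrum as well.

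\subsection{Classification of the modes}
We return to $h=0$. Then $\theta_{L+1}=M-\bar X-G+1$, so all $\theta_k\ge1$. We can write
\begin{align}
\cD=\frac{\sigma}{W}\,\partial_pW\partial_p-\frac{K\chi}{p},\qquad
\sigma=p(1-p),\qquad W=p^{X_0+2}\prod_{k=1}^{L+1}|p-q_k|^{\theta_k},
\end{align}
where $W$ vanishes at both ends of every $I_j$. On $I_1\times\dots\times I_L$ consider the integrable weight
\begin{align}
\prod_{i<j}(p_j-p_i)\prod_j\frac{W(p_j)}{\sigma(p_j)\prod_{k\le L}|p_j-q_k|}.
\end{align}
After multiplication by $c_j$ it depends on $p_j$ only through $W/\sigma$, so $c_j\cD_j$ is symmetric. The solution of Eq.~\eqref{eq:Q} is
\begin{align}
Q_k=-\sum_j\frac{\prod_{i\ne j}(q_k-p_i)}{\prod_{l\ne k}(q_k-q_l)}\,c_j\cD_j ,
\end{align}
in which the fraction does not depend on $p_j$. The $Q_k$ are therefore symmetric too. Consequently there are exactly $\binom{K+L}{L}$ solutions $Y$, they are real, and their products form a basis.

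To label them we use Sturm comparison. Let $Y$ and $\tilde Y$ be regular on the closure of $I_j$, and solve the differential equation \eqref{eq:ode} with any two potentials that obey $\tilde F>F$ on $I_j$. Then $\tilde Y$ has more zeros in $I_j$ than $Y$. To see this, cut $I_j$ at the zeros of $Y$, and suppose that $\tilde Y$ has no zero in one of the pieces. Choose both functions positive there. The function $W(Y'\tilde Y-Y\tilde Y')$ is nonnegative at the left end of the piece and nonpositive at the right end. Its derivative $(W/\sigma)(\tilde F-F)Y\tilde Y$ is positive, which is a contradiction.

For two different solutions, $\tilde F-F$ has at most $L-1$ zeros. It has a fixed sign in at least one interval, and there the numbers of zeros of $Y$ and $\tilde Y$ differ. A solution is thus determined by its numbers of zeros $r_j$ in the intervals $I_j$. These obey $\sum_jr_j\le K$, and there are $\binom{K+L}{L}$ such lists. Hence each list $(r_1,\dots,r_L)$ labels exactly one solution.

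Now let $\tilde Y$ have one zero more than $Y$ in $I_j$, and equally many in the other intervals. Then $\tilde F-F$ has a zero $v_i$ in each $I_i$ with $i\ne j$, so that
\begin{align}
\tilde F-F=\frac{\tilde\gamma-\gamma}{\Gamma(p-q_j)}\prod_{i\ne j}\frac{p-v_i}{p-q_i}.
\end{align}
The product is positive on $I_j$, and Sturm comparison forces $\tilde\gamma>\gamma$. The decay rate therefore increases strictly with every $r_j$.

\section{Equilibrium}
\label{sec:equil}
We now apply the solution to fluctuations around the Gibbs state. The correlation function $\langle a_i^\dagger(t)a_i(0)\rangle$ is a diagonal matrix element of the evolution in the scalar product of Sec.~\ref{sec:model}. Every emission line is thus a finite positive sum of Lorentzians centered at $\epsilon_i/\hbar$, with half-widths given by Eq.~\eqref{eq:rates} for $\ell=1$.

Our main interest is the thermalization rate $\gamma_{\rm th}$. We define it as the smallest nonzero decay rate for $\ell=0$, so that the joint distribution of all level occupations converges at least as fast as $e^{-\gamma_{\rm th}t}$. In this sector $K=X\ge1$, $\chi=0$ and $X_0=X-1$, and $Y=1$ is the stationary mode. By the previous section $\gamma_{\rm th}=\min_j\gamma_j$, where $\gamma_j$ belongs to the mode with $r_j=1$ and all other $r_i=0$.

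The function $\cX$ increases between its poles, with $\cX(0)=0$ and $\cX(1)=M-G>X_0$. The equation $\cX(p)=X_0$ therefore has one root $p_-$ in $[0,q_1)$ and one root in each $I_j$. We call the root in $I_1$ $p_+$ and write
\begin{align}
\delta_-=q_1-p_-,\qquad\delta_+=p_+-q_1 .
\end{align}
We assume $g_1\ge2$, as is the case for photons with two degenerate polarizations. We will show that
\begin{align}\label{eq:gap}
\max(\delta_-,\,\delta_+-\delta_-)\le\frac{\gamma_{\rm th}}{\Gamma M}\le\delta_-+\delta_++\min\Big(\delta_-,\frac{2N_1(p_-)}{M}\Big).
\end{align}
Combined with Eq.~\eqref{eq:compare}, this implies for an arbitrary dye spectrum
\begin{align}\label{eq:gap2}
\tfrac13\,\Gamma_{\min}M(p_+-p_-)\le\gamma_{\rm th}\le2\,\Gamma_{\max}M(p_+-p_-).
\end{align}

The quantity $\Gamma M(p_+-p_-)$ has a simple meaning. The rate equations for $X_0$ excitations are $\dot n_k=\Gamma M[\bar q_kp+(p-q_k)n_k]$ with $Mp+\sum_kg_kn_k=X_0$, and they are stationary at $p=p_-$. A small perturbation that decays at rate $\Gamma M(p'-p_-)$ obeys $\delta n_k=\delta p\,[N_k(p')-N_k(p_-)]/(p'-p_-)$. The constraint then gives $\cX(p')=X_0$. Equation \eqref{eq:gap2} thus proves that the slowest linearized rate is correct up to a fixed factor, even where the number fluctuations are as large as the mean.

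To derive Eq.~\eqref{eq:gap}, we compare the mode with rate $\gamma_j$ to the trial function $\tilde Y=(p-z)/(p-z_0)$. We take $z\in I_j$ and $0\le z_0\le q_1$, subject to
\begin{align}\label{eq:node}
\cX(z)+2\nu=X_0,\qquad\nu=\frac{z_0(1-z)}{z-z_0}.
\end{align}
This condition makes $\Phi=-\cD\tilde Y/\tilde Y$ regular at $z$. Explicitly,
\begin{align}\label{eq:Phi}
\Phi(p)=\frac{(z-z_0)[\cX(p)-\cX(z)]}{(p-z)(p-z_0)}-\frac{2\sigma(z_0)}{(p-z_0)^2}.
\end{align}

First let $z_0<q_1$. Since $Y$ and $\tilde Y$ have equally many zeros in each $I_i$, Sturm comparison provides a point $p_i\in I_i$ with $F(p_i)=\Phi(p_i)$. We use these points in Eq.~\eqref{eq:res}. Because $\sum_ic_iF(p_i)=\gamma_j/\Gamma$, we obtain
\begin{align}
\frac{\gamma_j}{\Gamma}=M(z-z_0)+R(z_0)\big[\cX(z_0)-\cX(z)\big]+2\sigma(z_0)R'(z_0).
\end{align}
The points $p_i$ are unknown, but they interlace the $q_k$. This gives $R(z_0)>0$ and
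\begin{align}
0\le-\frac{R'(z_0)}{R(z_0)}=\sum_k\Big(\frac1{q_k-z_0}-\frac1{p_k-z_0}\Big)\le\frac1{q_1-z_0}-\frac1{1-z_0}.
\end{align}
The last expression times $\sigma(z_0)$ equals $N_1(z_0)$. Hence
\begin{align}
\gamma_j&\le\Gamma M(z-z_0)\quad\text{if}\quad\cX(z_0)\le\cX(z),\label{eq:up}\\
\gamma_j&\ge\Gamma M(z-z_0)\quad\text{if}\quad\cX(z_0)-2N_1(z_0)\ge\cX(z).\label{eq:low}
\end{align}

For $z_0=q_1$ the lower bound holds with no condition besides Eq.~\eqref{eq:node}. In that case $\tilde Y$ diverges at $q_1$. With both functions chosen positive near $q_1$, the limit of $W(Y'\tilde Y-Y\tilde Y')$ there is still nonnegative. So $\Phi>F$ cannot hold throughout any interval, and there are points with $F(p_i)\ge\Phi(p_i)$. By Eq.~\eqref{eq:Phi}, $\Phi$ now consists of the nonnegative term $(g_1-2)\sigma(q_1)/(p-q_1)^2$ and of simple poles at the $q_k$ with total residue $M(z-z_0)$. Summing with the weights $c_i>0$ gives $\gamma_j\ge\Gamma M(z-z_0)$.

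It remains to choose $z$ and $z_0$, which we do in three ways. The first choice is $z_0=\min(z-\delta_-,q_1)$. As $z$ crosses $I_j$, $\cX(z)+2\nu$ passes continuously from $-\infty$ to a value above $X_0$, so Eq.~\eqref{eq:node} has a solution. If $z_0=q_1$, the lower bound applies directly. Otherwise put $b=z_0-p_-=z-q_1>0$. Since $\cX-2N_1$ has slope at least $M$ below $q_1$,
\begin{align}
\cX(z_0)-2N_1(z_0)-\cX(z)\ge Mb+2\big[\nu-N_1(p_-)\big]
=b\Big[M+\frac{2(1-z-p_-)}{\delta_-}\Big].
\end{align}
This is nonnegative because $M\delta_-\ge2p_-$. Indeed, the opposite inequality would give $X_0\ge Mp_-+2N_1(p_-)>M-M\delta_->M-2$, in conflict with Eq.~\eqref{eq:cond}. In both cases we conclude that
\begin{align}
\gamma_j\ge\Gamma M\max(\delta_-,\,q_j-q_1).
\end{align}
Since $\delta_+<q_2-q_1$, this proves the lower bound in Eq.~\eqref{eq:gap} for $j\ge2$, and also for $j=1$ if $\delta_+\le\delta_-$.

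For $j=1$ and $\delta_+>\delta_-$ our second choice is $z_0=q_1$, for which $\nu=-1-N_1(z)$. The function $\cX-g_1N_1$ is convex on $[p_-,p_+]$. At $z_*=p_-+\delta_+\in I_1$ it is therefore at most
\begin{align}
X_0-g_1\frac{\delta_-N_1(p_-)+\delta_+N_1(p_+)}{\delta_-+\delta_+}=X_0+g_1\bar q_1 .
\end{align}
As $N_1(z_*)\le-\bar q_1$, we find $\cX+2\nu\le X_0+2\bar q_1-2<X_0$ at $z_*$. Equation \eqref{eq:node} thus has a solution $z>z_*$ in $I_1$, and $\gamma_1\ge\Gamma M(\delta_+-\delta_-)$. This completes the lower bound.

For the upper bound we take $j=1$ and $\cX(z_0)=\cX(z)=x$, with $0\le x\le X_0$. The continuous function $x+2\nu$ vanishes at $x=0$ and is at least $X_0$ at $x=X_0$. So Eq.~\eqref{eq:node} has a solution with $z_0\le p_-$ and $z\le p_+$, and Eq.~\eqref{eq:up} applies. Using $\nu\le N_1(z_0)$ we have
\begin{align}
2N_1(z_0)\ge2\nu=\cX(p_-)-\cX(z_0)\ge M(p_--z_0)+2\big[N_1(p_-)-N_1(z_0)\big].
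\end{align}
This implies $p_--z_0\le2N_1(p_-)/M$. It also implies $N_1(p_-)\le2N_1(z_0)$, and hence $q_1-z_0\le2\delta_-$. These two estimates give the upper bound in Eq.~\eqref{eq:gap}.

\subsection{Normal state}
To interpret the result we rewrite $\cX(p_+)=\cX(p_-)$ as
\begin{align}\label{eq:product}
\delta_-\delta_+=\frac{g_1q_1\bar q_1}{M_*},\qquad
M_*=M+\sum_{k=2}^L\frac{g_kq_k\bar q_k}{(q_k-p_-)(q_k-p_+)} .
\end{align}
The second term of $M_*$ shows that the thermal cloud enlarges the reservoir seen by the lowest level. Since $M_*\ge M$, Eq.~\eqref{eq:gap} gives
\begin{align}
1\le\frac{\gamma_{\rm th}}{\Gamma M\delta_-}\le1+\frac{(g_1+2)q_1\bar q_1}{M\delta_-^2}.
\end{align}
For $\beta(\epsilon_1-\mu)\ll1$ we have $\Gamma M\delta_-\simeq2\alpha(\epsilon_1-\mu)/\hbar$, with $\mu$ and $\alpha$ evaluated at $p=p_-$. This is the inverse lifetime of Ref.~\cite{LSD}. We see that the fixed-reservoir rate $\Gamma M\delta_-$ is always a lower bound, and that it is accurate as long as $M\delta_-^2\gg g_1q_1\bar q_1$.

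\subsection{Condensed state}
With increasing $X$, $\delta_-$ decreases and $\delta_+$ increases. Where they are equal, Eqs.~\eqref{eq:gap} and \eqref{eq:product} place $\gamma_{\rm th}$ between one and three times
\begin{align}
\Gamma M\sqrt{g_1q_1\bar q_1/M_*}\,.
\end{align}
If the dye dominates $M_*$, critical slowing down therefore stops at a rate proportional to $\sqrt M$. Such a minimum is familiar from the Fokker-Planck theory of the single-mode laser \cite{Risken} and from linearized theories of photon condensates \cite{Tutorial,Schofield}. Here it follows from the multimode master equation with explicit error bounds.

Further into the condensed phase we have $\delta_-\ll\delta_+$, and the two bounds approach each other again:
\begin{align}
\Big|\frac{\gamma_{\rm th}}{\Gamma M\delta_+}-1\Big|\le\frac{2\delta_-}{\delta_+},\qquad
\Gamma M\delta_+=\Gamma N_0\,\frac{q_1}{p_-}\,\frac{M}{M_*},
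\end{align}
where $N_0=g_1N_1(p_-)$ is the condensate number given by the equation of state. As long as $M_*\simeq M$, the rate grows as $\Gamma N_0$. This damping of the condensate number needs no photon interaction, whereas the corresponding rate in Ref.~\cite{LSD} is proportional to the interaction strength. The growth is limited by $\delta_+<q_2-q_1$. In a harmonic trap with frequency $\Omega\ll1/\hbar\beta$ the limiting rate is $\Gamma M(q_2-q_1)\simeq2\alpha\Omega$, at which the first excited level becomes the bottleneck.

\section{Conclusion and outlook}
\label{sec:concl}
We have solved the master equation of a multimode photon gas coupled to a finite dye reservoir, for a mode-independent total rate and under condition \eqref{eq:cond}. Its dynamics is exactly that of the Langevin field equation \eqref{eq:langevin}, and its decay rates are given by Eq.~\eqref{eq:rates}. The spectrum remains solvable with uniform losses and with an interaction that depends on the total photon number. For arbitrary dye spectra, Eq.~\eqref{eq:compare} bounds all decay rates and Eq.~\eqref{eq:gap2} bounds the thermalization rate across the transition.

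Several effects lie outside this treatment. We started from a Markovian equation with uniform coupling, which omits spatial hole burning as well as the memory effects and the contact interaction of Ref.~\cite{LSD}. Our bounds on the thermalization rate use $g_1\ge2$. Finally, simultaneous pumping and loss destroy the triangular block structure, so we have not solved the driven steady state. The eigenfunctions found here provide a basis for treating weak driving perturbatively, without expanding in the fluctuations of the condensate.

\begin{thebibliography}{99}
\bibitem{Klaers} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature {\bf 468}, 545 (2010).
\bibitem{Statistics} J. Klaers, J. Schmitt, T. Damm, F. Vewinger, and M. Weitz, Phys. Rev. Lett. {\bf 108}, 160403 (2012); D. N. Sob'yanin, Phys. Rev. E {\bf 85}, 061120 (2012); M. Weitz \emph{et al.}, arXiv:2609.05287.
\bibitem{Schmitt14} J. Schmitt \emph{et al.}, Phys. Rev. Lett. {\bf 112}, 030401 (2014).
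\bibitem{Schmitt15} J. Schmitt \emph{et al.}, Phys. Rev. A {\bf 92}, 011602(R) (2015).
\bibitem{Schofield} R. C. Schofield \emph{et al.}, arXiv:2605.11230.
\bibitem{LSD} A.-W. de Leeuw, H. T. C. Stoof, and R. A. Duine, Phys. Rev. A {\bf 88}, 033829 (2013), arXiv:1306.5107.
\bibitem{KK} P. Kirton and J. Keeling, Phys. Rev. Lett. {\bf 111}, 100404 (2013); Phys. Rev. A {\bf 91}, 033826 (2015).
\bibitem{Tutorial} J. Schmitt, J. Phys. B {\bf 51}, 173001 (2018).
\bibitem{Ozturk} F. E. \"Ozt\"urk \emph{et al.}, Phys. Rev. A {\bf 100}, 043803 (2019).
\bibitem{Walker} B. T. Walker, H. J. Hesten, H. S. Dhar, R. A. Nyman, and F. Mintert, Phys. Rev. Lett. {\bf 123}, 203602 (2019).
\bibitem{Janning} M. Janning \emph{et al.}, arXiv:2603.21927.
\bibitem{Gladilin} V. N. Gladilin and M. Wouters, Phys. Rev. A {\bf 101}, 043814 (2020).
\bibitem{Weinberger} H. Weinberger, W. Bukalski, and M. H. Szyma\'nska, arXiv:2612.05481.
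\bibitem{Hartmann} S. Hartmann, arXiv:2609.17785.
\bibitem{RG} D. A. Rowlands and A. Lamacraft, Phys. Rev. Lett. {\bf 120}, 090401 (2018); S. Lerma-Hern\'andez, A. Rubio-Garc\'ia, and J. Dukelsky, arXiv:2005.05155; P. W. Claeys and A. Lamacraft, arXiv:2108.01677. See also P. Ribeiro and T. Prosen, Phys. Rev. Lett. {\bf 122}, 010401 (2019).
\bibitem{Alicki} R. Alicki, Rep. Math. Phys. {\bf 10}, 249 (1976).
\bibitem{Poisson} C. W. Gardiner and S. Chaturvedi, J. Stat. Phys. {\bf 17}, 429 (1977).
\bibitem{Trimborn} F. Trimborn, D. Witthaut, and H. J. Korsch, Phys. Rev. A {\bf 77}, 043631 (2008).
\bibitem{Gaudin} M. Gaudin, J. Phys. (Paris) {\bf 37}, 1087 (1976).
\bibitem{SoV} E. K. Sklyanin, J. Sov. Math. {\bf 47}, 2473 (1989); V. B. Kuznetsov, J. Math. Phys. {\bf 33}, 3240 (1992).
\bibitem{Ushveridze} A. G. Ushveridze, \emph{Quasi-Exactly Solvable Models in Quantum Mechanics} (IOP, 1994).
\bibitem{Ince} E. L. Ince, \emph{Ordinary Differential Equations} (Dover, 1956), Chap. X.
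\bibitem{Torres} J. M. Torres, Phys. Rev. A {\bf 89}, 052133 (2014).
\bibitem{Risken} H. Risken and H. D. Vollmer, Z. Phys. {\bf 201}, 323 (1967); R. D. Hempstead and M. Lax, Phys. Rev. {\bf 161}, 350 (1967).
\end{thebibliography}
\end{document}
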